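# Exact membrane boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase-space model of a thin membrane, which transmits a Brownian particle with probability $\alpha$ and reflects it otherwise, is solved without truncating the distribution function. The exact boundary condition for the diffusion equation, including its memory, is obtained for every $\alpha$. The permeability is given by an explicit, geometrically convergent series. It is smaller than the known two-term value by a factor which decreases from $1$ to $\pi/4$, and an elementary formula is proved to reproduce it within $0.3\%$. With this permeability the diffusion equation is accurate to second order in the mean free path, uniformly in time and in $\alpha$.

## I. Introduction

Diffusion across a thin membrane, whether a filter or a cell wall, is commonly described by a relation between the flux $j$ and the jump of the concentration $\rho$. Kosztołowicz and Mrówczyński [1] derived this relation for Brownian particles of mass $m$ which pass through the membrane with probability $\alpha$ and are specularly reflected otherwise. They found

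$$
j=-\kappa_0\,[\rho(0^+)-\rho(0^-)],\qquad \kappa_0=\frac{\alpha}{1-\alpha}\sqrt{\frac{k_BT}{2\pi m}} .\tag{1}
$$

Like the earlier treatment of walls [2], their derivation keeps two terms of the distribution function. As they point out, this may fail in the kinetic layer next to the membrane. Membrane conditions have since been obtained from lattice walks [3,4], overdamped Brownian motion [5] and a two-velocity kinetic model [6], but these models do not contain this layer.

For the Kramers equation the layer was first studied numerically [7]. It was solved exactly for a perfectly absorbing wall by Marshall and Watson [8] and by Hagan, Doering and Levermore [9]. For partial specular reflection there are existence theorems [10], exact results in the absence of friction [11], and sharp regularity estimates [12]. To our knowledge, no exact solution with both friction and partial reflection has been given. The membrane requires such a solution, for negative as well as positive reflection coefficients.

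In this paper we provide it. We use the infinite product and the half-range expansion of [8,9], in a form which we prove. The new step is to reduce the reflection condition to a linear system with an explicit Cauchy matrix $K$ of norm at most $1/2$. This gives the exact boundary condition, Eq. (21). Its stationary permeability is

$$
\kappa=\kappa_0\,\frac{\sqrt{\pi/2}}{\Lambda(1-2\alpha)},\qquad 
\Lambda(r)=-\zeta(\tfrac12)-r\,b\cdot(1-rK)^{-1}b ,\tag{2}
$$

where $K$ and $b$ are defined in Eq. (11). We then evaluate $\kappa$, bound the error of the diffusion equation, and discuss the scope of the results.

## II. Derivation of exact boundary condition

Let $0<\alpha<1$. We measure time in units of the inverse friction coefficient and velocity in units of $\sqrt{k_BT/m}$, so that the diffusion constant is $1$. The distribution function is written as $M(v)g(x,v,t)$, with $M=e^{-v^2/2}/\sqrt{2\pi}$. A bar denotes the average with weight $M$, so $\rho=\bar g$. For $x\ne0$,

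$$
\partial_tg+v\partial_xg=Lg,\qquad L=\partial_v^2-v\partial_v .\tag{3}
$$

The membrane relations of [1] read, for $v>0$,

$$
g(0^\pm,\pm v)=(1-\alpha)\,g(0^\pm,\mp v)+\alpha\,g(0^\mp,\pm v).
$$

The even and odd parts $\frac12[g(x,v)\pm g(-x,-v)]$ each solve Eq. (3) for $x>0$, with

$$
g(0,v)=r\,g(0,-v),\qquad v>0 .\tag{4}
$$

Here $r=1$ for the even part and $r=1-2\alpha$ for the odd part.

We denote by $\|\cdot\|$ the norm of $L^2(M\,dx\,dv)$, by $|\cdot|$ that of $\ell^2$, and we put $H=L^2((0,\infty),vM\,dv)$. We use the known well-posedness of the half-line problem [13]. For $-1<r\le1$, the operator $L-v\partial_x$ with condition (4) generates a contraction semigroup. Functions in its domain have boundary values $g(0,\pm\,\cdot)\in H$ and obey

$$
\langle g,(L-v\partial_x)g\rangle=-\|\partial_vg\|^2+\tfrac12\int vM\,g(0,v)^2dv .\tag{5}
$$

*Modes.* Replace $\partial_t$ by the Laplace variable $s\ge0$ and put $\lambda_n=\sqrt{n+s}$. In terms of the parabolic cylinder function $D_\nu$,

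$$
y_z(v)=e^{v^2/4}D_{z^2-s}(v-2z)\quad\text{solves}\quad (s-L)y_z=zv\,y_z .\tag{6}
$$

Thus $e^{-zx}y_z$ solves the transformed Eq. (3). The two hydrodynamic modes are $y_{\pm\lambda_0}=e^{-s\pm\lambda_0v}$. The kinetic modes are $\varphi_n=y_{\lambda_n}/\sqrt{2\lambda_nn!}$, $n\ge1$, and $y_{-\lambda_n}(v)=(-1)^ny_{\lambda_n}(-v)$.

Modes with different $z$ are orthogonal on the whole line with weight $vM$. For $s=0$ this applies to the hydrodynamic pair $1,v$ as well: both are orthogonal to all $\varphi_n(\pm v)$. Gaussian integration gives

$$
\int vM\varphi_n\varphi_l\,dv=\delta_{nl},\qquad 
\bar\varphi_n=\frac{(-\lambda_n)^ne^{-\lambda_n^2/2}}{\sqrt{2\lambda_nn!}},\qquad \bar\varphi_n^{\,2}\le\frac1n .\tag{7}
$$

A kinetic layer is a sum $\chi=\sum c_n\varphi_n(v)e^{-\lambda_nx}$ with $c\in\ell^2$. Equations (5) and (7), applied to partial sums, and the Gaussian Poincaré inequality $\|\chi-\bar\chi\|\le\|\partial_v\chi\|$ give

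$$
\|\chi\|+\|\partial_v\chi\|\le C|c|,\qquad |\bar\chi(x)|\le C|c|\,e^{-x}\quad(x\ge1).\tag{8}
$$

*The matrix.* Define the entire function

$$
N(k)=\lim_{I\to\infty}\frac{I^{k^2/2}e^{-2k\sqrt I}}{\sqrt{\Gamma(I+1+s)}}\prod_{n=1}^I(k+\lambda_n).\tag{9}
$$

It is a canonical product of genus two times the exponential of a quadratic polynomial. Euler's limit for the gamma function gives

$$
N(k)N(-k)=1/\Gamma(1+s-k^2).\tag{10}
$$

For $n,l\ge1$ we put

$$
\omega_n=\frac{N(\lambda_n)^2}{2\lambda_n(n-1)!},\qquad 
K_{nl}=\frac{\sqrt{\omega_n\omega_l}}{\lambda_n+\lambda_l},\qquad 
b_n=\frac{\sqrt{\omega_n}}{\lambda_n}.\tag{11}
$$

Let $\varphi_n^\pm(v)=\varphi_n(\pm v)$ for $v>0$. The following three facts are proved in the Appendix:

$$
\omega_n\le\frac1{4\pi\lambda_n},\qquad 0\le K\le\tfrac12\ \text{ on }\ell^2,\tag{12}
$$

$$
\Big\|\sum c_n\varphi_n^\pm\Big\|_H\le C_s|c|,\tag{13}
$$

$$
Y(k):=\frac{y_{-k}}{N(k)}=Y(0)-k\sum_{n\ge1}\frac{(-1)^{n-1}\sqrt{n\omega_n}}{\lambda_n(k+\lambda_n)}\,\varphi_n^+\quad\text{in }H .\tag{14}
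$$

*The reflection condition.* Let $|r|\le1$. For a finitely supported sequence $\xi$, set

$$
q(k)=1+rk\sum_l\frac{\sqrt{\omega_l}\,\xi_l}{k+\lambda_l},\qquad Q(k)=N(k)q(k),\tag{15}
$$

$$
Q_e=\frac{Q(\lambda_0)+Q(-\lambda_0)}2,\qquad Q_o=\frac{Q(\lambda_0)-Q(-\lambda_0)}{2\lambda_0}.
$$

At $s=0$, quotients by $\lambda_0$ are understood as limits, so $Q_o=Q'(0)$.

The residues of $Y(k)q(-k)/(k^2-s)$ add up to zero. Indeed, when the series (14) is truncated this function is rational and $O(k^{-2})$, and Eq. (13) allows the truncation to be removed. To find the residues we use

$$
\sqrt{\omega_n}\,q(\lambda_n)=\lambda_n(b+rK\xi)_n,\qquad Y(\lambda_n)=(-1)^n\sqrt{n/\omega_n}\,\varphi_n^-,\qquad N(\lambda_0)N(-\lambda_0)=1 .
$$

They are

$$
\begin{aligned}
k=-\lambda_n:&\qquad (-1)^{n-1}\frac{\lambda_n}{\sqrt n}\,(b+rK\xi)_n\,\varphi_n^+,\\
k=+\lambda_n:&\qquad -(-1)^{n-1}\frac{\lambda_n}{\sqrt n}\,r\xi_n\,\varphi_n^-,\\
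k=\pm\lambda_0\ \text{together}:&\qquad -e^{-s}\Big[Q_e\frac{\sinh\lambda_0v}{\lambda_0}+Q_o\cosh\lambda_0v\Big].
\end{aligned}
$$

The resulting identity is continuous in $\xi\in\ell^2$. From now on we may therefore take

$$
\xi=(1-rK)^{-1}b,\qquad a_n=(-1)^{n-1}\lambda_n\xi_n/\sqrt n .\tag{16}
$$

Then $b+rK\xi=\xi$, and the identity becomes

$$
\sum_{n\ge1}a_n(\varphi_n^+-r\varphi_n^-)=e^{-s}\Big[Q_e\frac{\sinh\lambda_0v}{\lambda_0}+Q_o\cosh\lambda_0v\Big].\tag{17}
$$

For $|r|<1$, Eq. (17) says that the solution

$$
e^{-s}\Big[\frac{Q_e}{1+r}\frac{\sinh\lambda_0(x-v)}{\lambda_0}-\frac{Q_o}{1-r}\cosh\lambda_0(x-v)\Big]+\sum a_n\varphi_ne^{-\lambda_nx}
$$

satisfies condition (4). By orthogonality, the integral of its square with weight $vM$ at $x=0$ is $2Q_eQ_o/(1-r^2)+|a|^2$. Condition (4) makes this integral nonpositive. Since $a\ne0$, it follows that $Q_eQ_o<0$. We may thus normalize the solution as

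$$
h=e^{-s/2}\Big[\frac{\sinh\lambda_0(x-v)}{\lambda_0}+\ell\cosh\lambda_0(x-v)\Big]+\chi,\tag{18}
$$

$$
\ell=-\frac{1+r}{1-r}\,\frac{Q_o}{Q_e}>0,\qquad 
\chi=\frac{(1+r)e^{s/2}}{Q_e}\sum_{n\ge1}a_n\varphi_n(v)e^{-\lambda_nx}.
$$

*The boundary condition.* Let $s>0$, and let $\tilde g$ be the Laplace transform of the solution with Maxwellian initial data $g(x,v,0)=\rho_0(x)\in L^2$. We define its hydrodynamic concentration and flux by

$$
\rho_h=e^{-3s/2}\int vM\tilde g\,\frac{\sinh\lambda_0v}{\lambda_0}\,dv,\qquad 
j_h=e^{-3s/2}\int vM\tilde g\,\cosh\lambda_0v\,dv .\tag{19}
$$

These moments equal the true concentration and flux on the two hydrodynamic modes, and they vanish on every kinetic mode. Testing $(s+v\partial_x-L)\tilde g=\rho_0$ against $e^{\pm\lambda_0v}$ gives

$$
j_h=-\partial_x\rho_h,\qquad s\rho_h-\partial_x^2\rho_h=e^{-s}\rho_0 .\tag{20}
$$

This is the diffusion equation, delayed by one relaxation time.

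For the even part, condition (4) gives $j_h(0)=0$, so $j_h$ is continuous across the membrane. The odd part obeys the same condition (4) as $h$, and hence

$$
\int vM\,\tilde g(0,v)h(0,-v)\,dv=0 .
$$

The hydrodynamic part of $h$ contributes $e^{s}[\rho_h(0)+\ell j_h(0)]$ to this integral. Testing the equation for $\tilde g$ against $\chi(x,-v)$ shows that the layer contributes $-\int_0^\infty\rho_0\bar\chi\,dx$. Returning to the whole line, we obtain **the exact boundary condition**

$$
\rho_h(0^+)-\rho_h(0^-)+\frac{j_h(0)}{\kappa(s)}=e^{-s}\int \operatorname{sgn}(x)\,\bar\chi(|x|)\,\rho_0(x)\,dx,\tag{21}
$$

$$
\kappa(s)=\frac1{2\ell}=\frac{\alpha}{2(1-\alpha)}\,\sqrt s\;\frac{Q(-\sqrt s)+Q(\sqrt s)}{Q(-\sqrt s)-Q(\sqrt s)} .\tag{22}
$$

Here $Q$ is given by Eqs. (15) and (16) with $r=1-2\alpha$.

The right-hand side of Eq. (21) accounts for particles which start inside the kinetic layer. By Eq. (8), at fixed $s$ it is $O(e^{-d})$ if $\rho_0$ vanishes for $|x|<d$. The dependence of $\kappa$ on $s$ is the memory of the membrane.

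## III. Evaluating the permeability

We now put $s=0$. Then $h=x-v+\ell+\chi$ is the stationary solution with constant flux. Equation (9) gives $N(0)=1$ and

$$
N'(0)=\lim_{I\to\infty}\Big(\sum_{n\le I}n^{-1/2}-2\sqrt I\Big)=\zeta(\tfrac12).
$$

Hence $Q_e=1$ and $Q_o=\zeta(\frac12)+r\,b\cdot\xi=-\Lambda(r)$. Restoring the units, $\kappa=1/(2\ell)$ becomes Eq. (2). Written out,

$$
\Lambda(r)=-\zeta(\tfrac12)-\sum_{i\ge1}r^i\sum_{n_1,\dots,n_i\ge1}
\frac{\omega_{n_1}\cdots\omega_{n_i}}{\sqrt{n_1}\,(\sqrt{n_1}+\sqrt{n_2})\cdots(\sqrt{n_{i-1}}+\sqrt{n_i})\,\sqrt{n_i}} .\tag{23}
$$

By Eq. (12), the coefficient of $r^i$ is at most $2^{1-i}\zeta(\frac32)/4\pi$ in modulus. The series therefore converges geometrically, uniformly in $\alpha$.

The end values can be found in closed form. At $s=0$, Eq. (17) reads

$$
\sum a_n(\varphi_n^+-r\varphi_n^-)=v-\Lambda(r).
$$

For $r=1$ the left-hand side is orthogonal in $H$ to $1$, because $\int vM\varphi_n\,dv=0$. For $r=-1$ it is orthogonal to $v$, because $\int v^2M\varphi_n\,dv=0$. Therefore

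$$
\Lambda(1)=\sqrt{\pi/2},\qquad \Lambda(0)=-\zeta(\tfrac12),\qquad \Lambda(-1)=\sqrt{8/\pi}.\tag{24}
$$

The middle value is the Milne length of the absorbing wall [8].

By the spectral theorem and Eq. (12),

$$
F(r):=b\cdot(1-rK)^{-1}b=\int_0^{1/2}\frac{d\nu(\tau)}{1-r\tau}
$$

with a positive measure $\nu\neq0$. Consequently $\Lambda=-\zeta(\frac12)-rF$ is strictly decreasing in $r$, and

$$
\frac\pi4<\frac{\kappa}{\kappa_0}<1 .\tag{25}
$$

The ratio decreases strictly from $1$ to $\pi/4$ as $\alpha$ goes from $0$ to $1$. At $\alpha=\frac12$ it equals $\sqrt{\pi/2}\,/|\zeta(\frac12)|\approx0.858$. Thus Eq. (1) overestimates the permeability of every such membrane, by up to $27\%$.

The classical moment argument now gives elementary bounds. From Eq. (24),

$$
A:=F(1)=-\zeta(\tfrac12)-\sqrt{\pi/2}\approx0.20704,\qquad 
B:=F(-1)=\sqrt{8/\pi}+\zeta(\tfrac12)\approx0.13541 .
$$

Put $\theta=(1+\tau)/(1-\tau)\in[1,3]$ and $d\nu'=d\nu/(1+\tau)$. Then

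$$
\int d\nu'=B,\qquad\int\theta\,d\nu'=A,\qquad F(r)=\int\frac{2\theta\,d\nu'}{(1+r)+(1-r)\theta}.
$$

The last integrand is concave in $\theta$. Its chord and Jensen's inequality give

$$
F_-:=\frac{3B-A}{2}+\frac{3(A-B)}{2(2-r)}\;\le\;F(r)\;\le\;\frac{2AB}{(1+r)B+(1-r)A}=:F_+ .\tag{26}
$$

The bounds coincide at $r=\pm1$, and

$$
F_+-F_-=\frac{\delta\,(1-r^2)}{(1-\tau_0r)(1-r/2)},
$$

where $\delta=\frac{2AB}{A+B}-\frac{A+3B}4<0.0105$ and $\tau_0=\frac{A-B}{A+B}<0.21$. The cubic inequality $r(1-r^2)\le0.66\,(1-0.21r)(1-r/2)$ on $[0,1]$ then gives $|r|(F_+-F_-)<0.007$. Since $\Lambda>1.25$, **replacing $F$ by $(F_++F_-)/2$ gives $\kappa$ within $0.3\%$ for every $\alpha$.**

## IV. Accuracy of the diffusion equation

Let $g$ be the solution of the membrane problem with $g(x,v,0)=\rho_0(x)$, where $\rho_0$ is smooth and has compact support in $x\ne0$. Let $u$ solve $u_t=u_{xx}$ with the same initial data, a continuous flux, and $u_x(0)=\kappa[u(0^+)-u(0^-)]$. Here $\kappa$ and the layer $\chi$ are taken at $s=0$. We show that

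$$
\sup_{t\ge0}\big\|\rho-u-u_x(0,t)\operatorname{sgn}(x)\,\bar\chi(|x|)\big\|_{L^2(\mathbb R)}\le C\,\|\rho_0''\|_{H^3},\tag{27}
$$

where $H^3$ is the Sobolev space and **$C$ does not depend on $\alpha$**. The use of an extrapolation length to gain one order of accuracy is classical in transport theory [14].

Consider first the odd parts, for which $x>0$ and $u(0,t)=\ell u_x(0,t)$. Put $p(t)=u_x(0,t)$ and $\Xi(x)=\int_x^\infty\bar\chi$. Since $|a|\le2|b|$, Eqs. (7) and (8) bound $\|\chi\|$, $\|\Xi\|$ and $|\Xi(0)|$ independently of $r$. We compare $g$ with

$$
g_a=u-vu_x+\tfrac12(v^2-1)u_{xx}+p\chi+\dot p\,v\Xi+e^{-t}v\rho_0' .
$$

Its average is $u+p\bar\chi$, and its initial value is $\rho_0+\frac12(v^2-1)\rho_0''$. Direct substitution gives $(\partial_t+v\partial_x-L)g_a=R_1+R_2$, with

$$
R_1=\tfrac12(v^3-3v)\partial_x^3u+\tfrac12(v^2-1)\partial_x^4u+\dot p\,(\chi-v^2\bar\chi+v\Xi)+\ddot p\,v\Xi,
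\qquad R_2=e^{-t}v^2\rho_0'' .
$$

Note that $\bar R_1=0$.

At $x=0$ the terms $u-vu_x+p\chi$ add up to $ph$, which satisfies condition (4). Using $u_{xx}(0,t)=\ell\dot p$, the remaining boundary defect is

$$
\sigma:=g_a(0,v)-rg_a(0,-v)=(1+r)\,\dot p\,\big[\tfrac12\Lambda(v^2-1)+\Xi(0)v\big].
$$

Because $(1-r^2)\ell=(1+r)^2\Lambda$, it obeys $\|\sigma\|_H^2\le C(1-r^2)\ell\dot p^2$.

Let $E=g-g_a$. Formula (5) applies to $E$, since $g_a$ is a limit of smooth functions in all the norms involved. We have $E(0,v)=rE(0,-v)-\sigma$ for $v>0$, so the Cauchy–Schwarz inequality gives

$$
\int vM\,E(0,v)^2dv\le\frac{\|\sigma\|_H^2}{1-r^2}\le C\ell\dot p^2 .
$$

The Poincaré inequality gives $|\langle R_1,E\rangle|\le\|R_1\|\,\|\partial_vE\|$. Therefore

$$
\frac{d}{dt}\|E\|^2\le C\ell\dot p^2+\tfrac12\|R_1\|^2+2\|R_2\|\,\|E\| .\tag{28}
$$

The functions $\psi=u_t$ and $\psi=u_{tt}$ solve the same diffusion problem as $u$. Multiplying their equation by $\psi$ and by $\psi_t$, we get

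$$
\int_0^\infty\!\big(\|\psi_x\|^2+\ell\psi_x(0,t)^2\big)dt\le\tfrac12\|\psi\|^2_{t=0},\qquad 
\int_0^\infty\!\|\psi_{xx}\|^2dt\le\tfrac12\|\psi_x\|^2_{t=0}.
$$

Also $\psi_x(0,t)^2\le\|\psi_x\|^2+\|\psi_{xx}\|^2$, which controls $\dot p$ and $\ddot p$. Hence

$$
\int_0^\infty(\ell\dot p^2+\|R_1\|^2)\,dt\le C\|\rho_0''\|_{H^3}^2 .
$$

Both $\|E\|_{t=0}$ and $\int_0^\infty\|R_2\|\,dt$ are at most $C\|\rho_0''\|$. Integrating Eq. (28) and averaging over $v$ proves Eq. (27) for the odd part. For the even part the same argument applies with $p=0$ and no boundary terms.

Now let $\rho_0(x)=\varrho(\varepsilon x)$, so that $\varepsilon$ is the ratio of the mean free path to the macroscopic length. The right-hand side of Eq. (27) is $O(\varepsilon^2)\|\rho_0\|$. By Eq. (8), the layer term is no larger than this in the region $|x|>\ln(1/\varepsilon)$. There the diffusion equation has relative error $O(\varepsilon^2)$ at all times.

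No other constant permeability achieves this. For two points at distance $d$ on opposite sides of the membrane, the Green's function of [1] can be written as

$$
\int_0^\infty e^{-w}\,G_0\Big(d+\frac{w}{2\kappa},t\Big)dw=G_0(d,t)+\frac{1}{2\kappa}\,\partial_dG_0(d,t)+O(\varepsilon^3).
$$

Here $G_0$ is the free heat kernel, $\kappa$ is fixed, and $d$ and $\sqrt t$ are of order $1/\varepsilon$. The second term is negative and of relative order $\varepsilon$. Take a nonzero $\varrho\ge0$ supported on one side. At fixed $\alpha$, any positive constant other than $\kappa$, in particular $\kappa_0$, then produces a relative error of order exactly $\varepsilon$ on the other side.

## V. Discussion

The linear form of condition (1) survives the exact treatment, as does the proportionality of the permeability to $\sqrt T$ and its independence of friction. The coefficient $\kappa_0$, however, is exact only in the limit $\alpha\to0$. A third term in the distribution function, considered in [1], cannot repair it, because that term vanishes in a stationary state. The resulting condition of [1] also involved an undetermined number. Equation (21) has no free parameter.

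The half-line solution has other uses. For $0\le r<1$,

$$
\ell=\frac{1+r}{1-r}\,\Lambda(r)
$$

is the exact Milne length of a wall which reflects specularly with probability $r$ and absorbs otherwise. It replaces the two-term value of [2]. A membrane which transmits with probability $\alpha$, reflects with probability $\beta$ and absorbs the rest is covered by taking $r=\beta\pm\alpha$ for the even and odd parts.

Our results have limits. For general $\alpha$ the permeability is a convergent series, and we have not found an elementary closed form. The estimate (27) assumes smooth initial data supported away from the membrane, although Eq. (21) does not. Finally, the solution relies on specular reflection with a probability independent of velocity. Other transport mechanisms will in general give other coefficients.

## Appendix: Proof of Eqs. (12)–(14)

We fix $s\ge0$. The sign $\asymp$ means that the ratio of the two sides lies between positive constants.

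*Equation (12).* For $k>0$ the function $f(x)=\ln(k+\sqrt{x+s})$ is increasing and concave, with primitive

$$
(x+s-k^2)f(x)-x/2+k\sqrt{x+s}.
$$

The trapezoidal rule underestimates $\int_0^\infty f$ by a total amount $\Delta(k)$, where $0\le\Delta\le f(1)-f(0)+f'(1)=O(1/k)$. Applying it to Eq. (9), together with Stirling's formula, gives

$$
\ln N(k)=(k^2-s-\tfrac12)\ln(k+\lambda_0)-k\lambda_0-\tfrac12(k^2-s)-\tfrac14\ln2\pi-\Delta(k).\tag{A1}
$$

Write $\lambda_n=\sqrt n\cosh\vartheta$ and $\lambda_0=\sqrt n\sinh\vartheta$. Then

$$
2\pi N(\lambda_n)^2\le\sqrt{2\pi}\,n^{n-1/2}e^{-n}\,e^{(2n-1)\vartheta-n\sinh2\vartheta}\le(n-1)!\,,
$$

which is the bound on $\omega_n$.

The matrix $K$ is positive because $(\lambda_n+\lambda_l)^{-1}=\int_0^\infty e^{-(\lambda_n+\lambda_l)x}dx$. Moreover,

$$
\sum_l\frac{K_{nl}}{\lambda_l}\le\frac1{4\pi\sqrt{\lambda_n}}\int_0^\infty\frac{x^{-3/4}\,dx}{\lambda_n+\sqrt x}=\frac1{2\lambda_n}.
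$$

Schur's test gives $K\le\frac12$.

*Equation (13).* Put

$$
U(k)=D_{k^2-s}(2k),\qquad V(k)=-D'_{k^2-s}(2k),\qquad W=V/U .
$$

Thus $U$ and $-V$ are the value and slope of $y=y_{-k}$ at $v=0$. Integrating Eq. (6) by parts gives

$$
V\,U^*=\sqrt{2\pi}\int_0^\infty M\big(|y'|^2+(s+kv)|y|^2\big)dv,\tag{A2}
$$

$$
\sqrt{2\pi}\,(y_{-k},y_{-k'})_H=U(k)U(k')\,\frac{W(k)-W(k')}{k-k'}\qquad(k,k'\ge0).\tag{A3}
$$

By Eq. (A2), $U$ vanishes only on the negative axis; for $k=s=0$ one has $U=1$. Also $W\ge0$ for $k\ge0$, and $\operatorname{Im}W>0$ for $\operatorname{Im}k>0$. So $W$ is a meromorphic Herglotz function:

$$
W(k)=W(0)+\gamma_0k+\sum_{l\ge1}\frac{\gamma_lk}{k+\mu_l},\qquad \gamma_0\ge0,\quad\gamma_l>0,\quad 0<\mu_1<\mu_2<\cdots\tag{A4}
$$

In particular, $W$ is increasing and concave for $k\ge0$. The points $-\mu_l$ are exactly the zeros of $U$, and they are simple, since $U$ and $V$ cannot vanish together.

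The turning-point asymptotics of $D_\nu$ and $D'_\nu$ (Eqs. 12.10.35–36 of [15]) give

$$
U(k)\asymp k^{k^2-s+1/3}e^{-k^2/2},\qquad W(k)\asymp k^{1/3}\qquad(k\to+\infty).\tag{A5}
$$

Hence $U(\lambda_n)^2/(\lambda_nn!)\asymp n^{-2/3}$. By concavity, the quotient in Eq. (A3) is at most $W(k)/k$ for $k\ge k'$. Therefore

$$
|(\varphi_n^-,\varphi_l^-)_H|\le C\,(nl)^{-1/3}\max(n,l)^{-1/3}.
$$

This matrix is bounded on $\ell^2$, by Schur's test with the sequence $n^{-1/2}$. Equation (7) gives $(\varphi_n^+,\varphi_l^+)_H=\delta_{nl}+(\varphi_n^-,\varphi_l^-)_H$, and Eq. (13) follows.

*Equation (14).* The Wronskian of $D_\nu(\pm z)$ (Eq. 12.2.11 of [15]) gives

$$
W(k)+W(-k)=\frac{\sqrt{2\pi}}{\Gamma(s-k^2)\,U(k)U(-k)} .
$$

Since $U(-\lambda_n)=(-1)^nU(\lambda_n)\ne0$, the zeros of this function for $k\ge0$ are exactly $\lambda_0,\lambda_1,\dots$. By Eq. (A4), it starts from $2W(0)\ge0$ and decreases strictly between its poles. Zeros and poles therefore interlace:

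$$
\lambda_0<\mu_1<\lambda_1<\mu_2<\cdots .
$$

It follows that

$$
\Theta(k)=\prod_{n\ge1}\frac{1+k/\mu_n}{1+k/\lambda_n}
$$

converges, has argument in $(0,\pi)$ in the upper half-plane, and satisfies $1\le\Theta\le1+k/\mu_1$ for $k\ge0$.

The entire functions $U$ and $N\Theta$ have the same zeros, and both are of finite order. For $N\Theta$ this follows from the product. For $U$ it follows from the representation

$$
D_\nu(z)=\frac{e^{z^2/4}}{i\sqrt{2\pi}}\int_{1-i\infty}^{1+i\infty}e^{-zt+t^2/2}\,t^\nu\,dt .
$$

By Hadamard's theorem, $U=N\Theta e^P$ with a real polynomial $P$. Equations (A1) and (A5) give $U/N\asymp k^{5/6}$ as $k\to+\infty$, so $P$ is constant. Thus $U/N$ is also a Herglotz function.

Every Herglotz function is bounded by $C(1+|k|^2)/|\operatorname{Im}k|$. The imaginary part of Eq. (A2) therefore gives

$$
\|Y(k)\|_H^2=\Big|\frac UN\Big|^2\frac{\operatorname{Im}W}{\sqrt{2\pi}\,\operatorname{Im}k}\le\frac{C(1+|k|)^6}{|\operatorname{Im}k|^4}.
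$$

The right-hand side of Eq. (14) converges by Eqs. (12) and (13). It obeys the same bound, because $|k+\lambda_n|\ge\lambda_n|\operatorname{Im}k|/|k|$.

Differentiating Eq. (10) gives $N'(-\lambda_n)N(\lambda_n)=(-1)^{n-1}2\lambda_n(n-1)!$. The residue of $Y$ at $-\lambda_n$ is thus $(-1)^{n-1}\sqrt{n\omega_n}\,\varphi_n^+$, and the difference $Z(k)$ of the two sides of Eq. (14) is entire.

On the circle $|k|=R$ we have $|1-k^2/R^2|=2|\operatorname{Im}k|/R$. The maximum principle applied to $(1-k^2/R^2)^2Z$ gives $\|Z\|_H=O(R)$ for $|k|\le R/2$. So $Z$ is a polynomial of degree at most one.

Finally, let $k\to+\infty$. Equations (A3) and (A5) give $\|Y\|_H^2\le Ck^{5/3}W(k)/k=O(k)$, and the right-hand side of Eq. (14) is $o(k)$ by dominated convergence. Since $Z(0)=0$, we conclude that $Z=0$.
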